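# The optimal loss of derivatives in the magnetic Beals criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The magnetic Beals criterion says that an operator on $L^2(\mathbb R^d)$ has a magnetic Weyl symbol in $S^0_{0,0}$ if all its iterated commutators with positions and magnetic momenta are bounded. We prove a finite-order version with the best possible loss. If the operator and its $2d$ unmixed commutators of order $N$ are bounded, then its symbol has Hölder–Zygmund regularity $N-2d$. The magnetic field needs only finitely many derivatives, and the exponent is optimal for every admissible field. We also find the optimal loss in the converse (Calderón–Vaillancourt) direction, and the optimal losses in both directions for all Schatten classes.

## 1. Introduction

### 1.1. Setting

Let $d\ge2$, and let $B=(B_{jl})$ be a real closed 2-form on $\mathbb R^d$ with coefficients in $C_b^r$. This means that they have bounded continuous derivatives up to order $r$. As in the source paper [CHP1], put

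$$A_j(x,y)=-\sum_l (x_l-y_l)\int_0^1u\,B_{jl}(y+u(x-y))\,du,\qquad A(x)=A(x,0),\qquad \varphi(x,y)=\int_{[y,x]}A .$$

Then $\partial_jA_l-\partial_lA_j=B_{jl}$. Let $D=-i\partial$, $\Pi_j=D_j-A_j$, and

$$(W_1,\dots,W_{2d})=(X_1,\dots,X_d,\Pi_1,\dots,\Pi_d).$$

For a word $w=(i_1,\dots,i_m)$ of length $|w|=m\ge 0$, write $\operatorname{ad}_wT=[W_{i_1},[\dots,[W_{i_m},T]\dots]]$. The empty word gives $T$.

The magnetic Weyl operator $\operatorname{Op}^A(a)$ has kernel

$$(2\pi)^{-d}e^{i\varphi(x,y)}\int e^{i\xi\cdot(x-y)}a\Big(\frac{x+y}2,\xi\Big)\,d\xi .$$

Every bounded operator $T$ equals $\operatorname{Op}^A(a_T)$ for a unique tempered distribution $a_T$. Section 2 explains these definitions when $r$ is finite.

We write $\mathfrak S_p$ for the Schatten class and $\|\cdot\|_p$ for its norm. Here $\mathfrak S_\infty$ denotes all bounded operators, and $p'$ is the conjugate exponent. The Besov spaces on $\mathbb R^{2d}$ are written $\Lambda^\alpha_{p,q}$, so $\Lambda^\alpha_{\infty,\infty}$ is the Hölder–Zygmund space.

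### 1.2. Previously known results

**Magnetic case.** The main theorem of [CHP1], first proved by Iftimie, Măntoiu and Purice [IMP2], is:

> If $B\in C_b^\infty$ and $\operatorname{ad}_wT$ is bounded for every word $w$, then $a_T\in S^0_{0,0}=C_b^\infty(\mathbb R^{2d})$.

The converse rests on the magnetic Calderón–Vaillancourt theorem of [IMP1]. The criterion is also known for the classes $S^m_{\rho,0}$ [IMP2] and for operator-valued symbols [DLS]. The frame method was developed further in [CHP2], and in work of Lee–Lein and Cornean–Thorn on super operators and Schatten classes.

These results concern smooth fields and smooth symbols. Their proofs give estimates with some finite loss of derivatives, but to my knowledge none determines the optimal loss. By my count, the argument of [CHP1] needs mixed commutators up to an order greater than $3d$ just to bound the symbol.

**The case $B=0$.** The criterion is due to Beals [Be], and finite-order versions appear in [AP] and [FL]. In [FL], commutators up to order $2d+1$ control the supremum of the symbol. Toft [To] proved inclusions between Besov spaces and Schatten symbol classes with loss $2d|1-2/p|$. Boulkhemair [Bo] proved sharp $L^2$ bounds for the Weyl quantization. When $B=0$, commutators correspond exactly to derivatives of the symbol, so Theorem 1 below is essentially known in that case. I claim no novelty for it there.

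The magnetic case does not follow by removing the phase from the kernel. For a nonzero constant field in the plane, $e^{i\varphi}$ is the kernel of a bounded operator, whereas $1$ is not. Moreover, $\operatorname{ad}_{\Pi_j}$ differs from a derivative of the symbol by a term of the same order, which is nonlocal for general fields.

This account of the literature is from memory, as I could not run a search.

### 1.3. New results

Define

$$d_p=\begin{cases}d\,(2/p-1),&1\le p\le2,\\ 2d\,(1-2/p),&2\le p\le\infty.\end{cases}$$

Thus $d_1=d$, $d_2=0$ and $d_\infty=2d$.

**Theorem 1.** *Let $N\ge0$ be an integer and $B\in C_b^{N+d+2}$. Let $1\le p\le\infty$ and $q=\max(p,p')$.*

*(a) If $T$ and the $2d$ commutators $\operatorname{ad}_{W_i}^NT$ belong to $\mathfrak S_p$, then*

$$\|a_T\|_{\Lambda^{N-d_p}_{p,q}}\le C\Big(\|T\|_p+\sum_{i=1}^{2d}\|\operatorname{ad}_{W_i}^NT\|_p\Big).$$

*(b) If $a\in\Lambda^{N+d_{p'}}_{p,q'}$, then $\operatorname{ad}_w\operatorname{Op}^A(a)\in\mathfrak S_p$ for all $|w|\le N$, and*

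$$\sum_{|w|\le N}\|\operatorname{ad}_w\operatorname{Op}^A(a)\|_p\le C\|a\|_{\Lambda^{N+d_{p'}}_{p,q'}}.$$

*The constants depend only on $d,N,p$ and a bound for $\|B\|_{C_b^{N+d+2}}$.*

Let $\mathcal W^N_p$ be the space of all $T$ with $\operatorname{ad}_wT\in\mathfrak S_p$ for every $|w|\le N$, normed by the sum of these Schatten norms.

**Theorem 2 (optimality for every field).** *Fix any $N,p,B$ as in Theorem 1.*

*(a) If $\alpha>N-d_p$, some $T\in\mathcal W_p^N$ has $a_T\notin\Lambda^\alpha_{p,\infty}$.*

*(b) If $\|\operatorname{Op}^A(a)\|_{\mathcal W_p^N}\le C\|a\|_{\Lambda^\alpha_{p,1}}$ for all $a\in\mathscr S$, then $\alpha\ge N+d_{p'}$.*

*(c) If $p\ge2$ and $1\le q_1<p$, some $T\in\mathcal W^N_p$ has $a_T\notin\Lambda^{N-d_p}_{p,q_1}$.*

*(d) If $N=2d+m$ with $m\ge0$, some $T\in\mathcal W^N_\infty$ has $\partial_{\xi_1}^ma_T\notin L^\infty$.*

Taking $p=\infty$ and using $\Lambda^{m+1}_{\infty,\infty}\subset C_b^m$ gives the following strengthening of the theorem of [CHP1, IMP2].

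**Corollary 3.** *Let $m\ge0$ and $B\in C_b^{m+3d+3}$. The least $N$ for which boundedness of all commutators of order at most $N$ forces $a_T\in C_b^m$ is exactly*

$$N=2d+m+1.$$

*For this $N$, it suffices that $T$ and the $2d$ operators $\operatorname{ad}^N_{W_i}T$ be bounded. In particular, if $B\in C_b^\infty$ and these operators are bounded for infinitely many $N$, then $a_T\in S^0_{0,0}$.*

The case $N=0$, $p=\infty$ of Theorem 1(b) is a magnetic Calderón–Vaillancourt theorem with the optimal exponent: symbols in $\Lambda^d_{\infty,1}$, and hence those in $C_b^{d+1}$, give bounded operators.

**Method.** At frequency $\lambda$, the symbol near a point depends essentially on the kernel within distance $O(\lambda)$ of that point. In this region magnetic fluxes can have size $\lambda^2$, but their derivatives are only $O(\lambda)$. On the length scale $1/\lambda$, the magnetic phase is therefore an amplitude with bounded derivatives. Working at this scale, rather than with a fixed Gabor frame, removes the extra magnetic loss.

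The recentring of the gauge is taken from [CHP1]. Bounding a Weyl symbol by pairing with a smoothed reflection is a known nonmagnetic idea, going back to the Grossmann–Royer formula (compare [To, FL]). The phase-space localization used for $p=1$ is in the spirit of Coifman–Meyer and [Bo]. Lemma 7 is a classical Jackson–Bernstein argument.

## 2. Preliminaries

Throughout, $n=d+1$ and $r=n+N+1$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The pairing $\langle\cdot,\cdot\rangle$ of distributions with test functions is bilinear. Constants never depend on the scale $\lambda$.

### 2.1. The phase

We have $\varphi(y,x)=-\varphi(x,y)$. Differentiating the definitions, as in [CHP1], gives

$$\nabla_x\varphi(x,y)=A(x)-A(x,y),\qquad |\partial^\gamma_{x,y}A(x,y)|\le C\langle x-y\rangle\quad(|\gamma|\le r).\tag{1}$$

For $z\in\mathbb R^d$, define the triangle flux

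$$\Phi_z(x,y)=\varphi(x,y)-\varphi(x,z)+\varphi(y,z).$$

It is antisymmetric in $(x,y)$, and $\nabla_x\Phi_z=A(x,z)-A(x,y)$. By (1), its derivatives in $(x,y)$ of orders $1,\dots,n$ are $O(1+|x-z|+|y-z|)$. Hence, uniformly in $z$,

$$|\partial_{x,y}^\gamma e^{-i\Phi_z(x,y)}|\le C(1+|x-z|+|y-z|)^{|\gamma|},\qquad|\gamma|\le n.\tag{2}$$

### 2.2. Kernels and symbols

For kernels we use the coordinates $t=(x+y)/2$ and $s=x-y$. Put

$$\sigma(k)(t,\xi)=\int e^{-is\cdot\xi}\,k(t+s/2,t-s/2)\,ds,\qquad E_j=D_{x_j}+D_{y_j}.$$

In these coordinates $E_j=D_{t_j}$. The map $\sigma$ is an automorphism of $\mathscr S$ and of $\mathscr S'$, and $(2\pi)^{-d/2}\sigma$ is unitary on $L^2$. Also,

$$\sigma(E_jk)=D_{t_j}\sigma(k),\qquad\sigma(s_jk)=-D_{\xi_j}\sigma(k).\tag{3}$$

**Lemma 4.** *The trace norm of the operator with kernel $G\in C^n(\mathbb R^{2d})$ satisfies*

$$\|G\|_{\mathfrak S_1}\le C\sum_{\mu\in\mathbb Z^{2d}}\ \max_{|\gamma|\le n}\ \sup_{\mu+[-1,1]^{2d}}|\partial^\gamma G|.$$

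*Proof.* By a partition of unity and separate translations in $x$ and $y$, we may assume that $G$ is supported in $[-1,1]^{2d}$. Expand it in a Fourier series in $x$:

$$G(x,y)=\sum_{m\in\mathbb Z^d}1_{[-\pi,\pi]^d}(x)\,e^{im\cdot x}G_m(y),\qquad\|G_m\|_{L^2}\le C\langle m\rangle^{-n}\|G\|_{C_b^n}.$$

Each term has rank at most one, and $n>d$. ∎

Let $\mathscr S_m$ be the space of $C^m$ functions whose derivatives up to order $m$ decrease rapidly. The Schwartz space is dense in it, so $\mathscr S_m'\subset\mathscr S'$.

If $T$ is bounded with kernel $K_T$, then $\langle K_T,G\rangle$ is the trace of $T$ composed with the operator with kernel $G(y,x)$. This is immediate for tensor products, and it extends by density and Lemma 4. Thus $K_T\in\mathscr S_n'$ and

$$|\langle K_T,G\rangle|\le\|T\|_\infty\|G\|_{\mathfrak S_1},\qquad G\in\mathscr S_n.\tag{4}$$

We may therefore define the *reduced kernel* and the symbol of $T$ by

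$$k_T=e^{-i\varphi}K_T,\qquad a_T=\sigma(k_T).$$

Integration by parts shows that $\sigma$ maps $\mathscr S_n$ continuously into $L^1\cap L^\infty$. So for $a\in L^1+L^\infty$ we have $\sigma^{-1}a\in\mathscr S_n'$, with

$$\langle\sigma^{-1}a,\overline G\rangle=(2\pi)^{-d}\int a\,\overline{\sigma(G)}.\tag{5}$$

The kernel of $\operatorname{Op}^A(a)$ is $e^{i\varphi}\sigma^{-1}a$.

An element of $\mathscr S'_m$ can be multiplied by a $C^m$ function with polynomially bounded derivatives. Its first derivatives lie in $\mathscr S'_{m+1}$, and Leibniz's rule holds for such multipliers of class $C^{m+1}$. We will apply at most $N+1$ commutators to kernels in $\mathscr S_n'$. Since $r=n+N+1$, all the resulting products and Leibniz expansions are legitimate.

### 2.3. Commutators

Commutators are understood through their distribution kernels. On $K_T$, the map $\operatorname{ad}_{X_j}$ acts as multiplication by $s_j$, and $\operatorname{ad}_{\Pi_j}$ acts as $E_j-A_j(x)+A_j(y)$. A commutator belongs to $\mathfrak S_p$ if the resulting distribution is the kernel of an operator in $\mathfrak S_p$. For smooth fields this is the definition in [CHP1].

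By (1), the corresponding actions on reduced kernels are $s_j$ and

$$L_j=E_j+A_j(y,x)-A_j(x,y)=E_j+\sum_l\widetilde B_{jl}\,s_l,\tag{6}$$

where $\widetilde B_{jl}(x,y)=\int_0^1B_{jl}(y+u(x-y))\,du$ belongs to $C_b^r(\mathbb R^{2d})$.

Since $E_j$ commutes with every $s_l$, we have

$$L_j(gs^\beta E^\gamma k)=(E_jg)s^\beta E^\gamma k+gs^\beta E_jE^\gamma k+\sum_lg\widetilde B_{jl}s_ls^\beta E^\gamma k,$$

$$E_j(gs^\beta L_j^mk)=(E_jg)s^\beta L_j^mk+gs^\beta L_j^{m+1}k-\sum_lg\widetilde B_{jl}s_ls^\beta L_j^mk.$$

Induction gives

$$k_{\operatorname{ad}_wT}=\sum_{|\beta|+|\gamma|\le|w|}g_{w\beta\gamma}\,s^\beta E^\gamma k_T\qquad(|w|\le N),\tag{7}$$

$$E_j^{N+1}k_T=\sum_{|\beta|+m\le N+1}\tilde g_{j\beta m}\,s^\beta L_j^mk_T.\tag{8}$$

The coefficients are polynomials in the $\widetilde B_{jl}$ and their derivatives of order at most $N$. In particular, they belong to $C_b^n$.

### 2.4. Dyadic cutoffs and standard facts

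Fix an even $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. On $\mathbb R^m$ put $\chi_m(\zeta)=\prod_i\chi(\zeta_i)$. Telescoping gives

$$\chi_m(\zeta)-\chi_m(2\zeta)=\sum_{i=1}^m\psi_i(\zeta),\qquad \psi_i(\zeta)=\big(\chi(\zeta_i)-\chi(2\zeta_i)\big)\prod_{l<i}\chi(2\zeta_l)\prod_{l>i}\chi(\zeta_l).\tag{9}$$

Each $\psi_i$ vanishes for $|\zeta_i|\le1/2$. So for every integer $M\ge0$, the function $\psi_{i,M}=\zeta_i^{-M}\psi_i$ is a smooth tensor product supported in $[-2,2]^m$.

On symbols let $D=(D_t,D_\xi)$. Set $\Delta_0=\chi_{2d}(D)$ and $\Delta_J=\sum_{i=1}^{2d}\psi_i(2^{-J}D)$ for $J\ge1$. The Besov norm is

$$\|a\|_{\Lambda^\alpha_{p,q}}=\big\|\big(2^{J\alpha}\|\Delta_Ja\|_{L^p}\big)_{J\ge0}\big\|_{\ell^q}.$$

We use two standard facts [BL, Si].

* **Duality.** For bounded $R$, the norm $\|R\|_p$ is the supremum of $|\operatorname{Tr}(V^*R)|$ over finite-rank $V$ with $\|V\|_{p'}\le1$. If this supremum is finite, then $R\in\mathfrak S_p$.
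* **Complex interpolation.** The scales $L^p$, $\mathfrak S_p$, $\ell^q(\mathfrak S_p)$ and $\Lambda^\alpha_{p,q}$ interpolate with $\alpha$, $1/p$, $1/q$ varying affinely. We use this only when one endpoint has $p=q=2$.

## 3. The estimate at one scale

For $\lambda\ge1$ and $c\in C_b^n(\mathbb R^{2d})$, put

$$[c]_\lambda=\max_{|\gamma|\le n}\lambda^{-|\gamma|}\|\partial^\gamma c\|_{L^\infty}.$$

**Proposition 5.** *Let $\theta\in C_c^\infty(\mathbb R^d)$, and suppose that $c(x,y)=0$ for $|x-y|_\infty>2\lambda$. Then, for $1\le p\le\infty$,*

$$\|\theta(D_t/\lambda)\,\sigma(c\,k_T)\|_{L^p}\le C\lambda^{d_p}[c]_\lambda\|T\|_p.$$

*Proof.* Assume $[c]_\lambda\le1$ and write $b=\theta(D_t/\lambda)\sigma(ck_T)$. By interpolation, it suffices to treat $p=1,2,\infty$. The case $p=2$ follows from Plancherel's theorem.

**The case $p=\infty$.** Let $\rho\in\mathscr S$ satisfy $\hat\rho=\theta$. Then $b(z,\xi)=\langle K_T,G_{z,\xi}\rangle$, where

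$$G_{z,\xi}(x,y)=\lambda^d\rho\Big(\lambda\big(z-\tfrac{x+y}2\big)\Big)\,c(x,y)\,e^{-i\varphi(x,y)}e^{-i\xi\cdot(x-y)}.$$

To verify this, integrate against a test function of $(z,\xi)$. This is permitted because $G_{z,\xi}\in\mathscr S_n$ depends continuously on $(z,\xi)$ and has polynomially bounded seminorms.

By (4), it suffices to prove $\|G_{z,\xi}\|_{\mathfrak S_1}\le C\lambda^{2d}$. Write

$$e^{-i\varphi(x,y)}=e^{-i\varphi(x,z)}\,e^{-i\Phi_z(x,y)}\,e^{i\varphi(y,z)}.\tag{10}$$

Unimodular factors depending only on $x$ or only on $y$ do not change the trace norm. Remove them, and conjugate by a translation and a unitary dilation. The kernel becomes

$$H(x,y)=\rho\big(-\tfrac{x+y}2\big)\,\big(ce^{-i\Phi_z}\big)(z+x/\lambda,\,z+y/\lambda).$$

It vanishes unless $|x-y|_\infty\le2\lambda^2$. On that set,

$$1+|x|/\lambda+|y|/\lambda\le C\lambda\langle x+y\rangle.$$

Each derivative of the rescaled factor comes with $\lambda^{-1}$. Therefore (2) and the rapid decay of $\rho$ give

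$$|\partial^\gamma H(x,y)|\le C\langle x+y\rangle^{-d-1},\qquad|\gamma|\le n.$$

Lemma 4 now yields

$$\|H\|_{\mathfrak S_1}\le C\sum_{\substack{\mu,\nu\in\mathbb Z^d\\|\mu-\nu|_\infty\le2\lambda^2+2}}\langle\mu+\nu\rangle^{-d-1}\le C\lambda^{2d}.$$

**The case $p=1$.** By the singular value decomposition, it suffices to take $K_T(x,y)=f(x)\overline{h(y)}$ and prove

$$\|b\|_{L^1}\le C\lambda^d\|f\|_{L^2}\|h\|_{L^2}.\tag{11}$$

*Step 1: localization in position.* Let $Q_\mu=\lambda(\mu+[0,1)^d)$ for $\mu\in\mathbb Z^d$. The pair $(1_{Q_\mu}f,1_{Q_\nu}h)$ contributes only if $|\mu-\nu|_\infty\le3$, and

$$\sum_{|\mu-\nu|_\infty\le3}\|1_{Q_\mu}f\|_{L^2}\|1_{Q_\nu}h\|_{L^2}\le C\|f\|_{L^2}\|h\|_{L^2}.$$

So we may assume that $f$ and $h$ are supported in one cube $\{|x-z|_\infty\le4\lambda\}$. Set

$$f_1=e^{-i\varphi(\cdot,z)}f,\qquad h_1=e^{-i\varphi(\cdot,z)}h,\qquad c_1=c\,e^{-i\Phi_z}\,\chi_{2d}\Big(\frac{x-z}{4\lambda},\frac{y-z}{4\lambda}\Big).$$

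By (10), $u:=ck_T=c_1\,(f_1\otimes\overline{h_1})$. By (2), $[c_1]_\lambda\le C$.

*Step 2: localization in momentum.* For $\mu\in\mathbb Z^d$ let

$$M_\mu=\big(1+|D_x/\lambda-\mu|^2+|D_y/\lambda+\mu|^2\big)^{-n/2}.$$

Multiplication by a $C_b^n$ function is bounded on $H^n(\mathbb R^{2d})$, and hence on $H^{-n}$. After a dilation and conjugation by $e^{i\lambda\mu\cdot(x-y)}$, this gives

$$\|M_\mu(c_1v)\|_{L^2}\le C[c_1]_\lambda\|M_\mu v\|_{L^2},$$

uniformly in $\mu$ and $\lambda$. Since $1+|\eta|^2+|\eta'|^2\ge\langle\eta\rangle\langle\eta'\rangle$, it follows that

$$\|M_\mu u\|_{L^2}\le CF_\mu H_\mu,$$

where

$$F_\mu=\|\langle D/\lambda-\mu\rangle^{-n/2}f_1\|_{L^2},\qquad H_\mu=\|\langle D/\lambda-\mu\rangle^{-n/2}h_1\|_{L^2}.$$

As $n>d$, we have $\sum_\mu F_\mu^2\le C\|f\|^2_{L^2}$ and $\sum_\mu H_\mu^2\le C\|h\|_{L^2}^2$.

The Fourier transform of $b$ in $t$ is

$$\theta(\tau/\lambda)\,\hat u(\xi+\tau/2,\,-\xi+\tau/2).$$

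When $\xi\in Q_\mu$ and $\tau/\lambda\in\operatorname{supp}\theta$, the multiplier of $M_\mu$ at $(\xi+\tau/2,-\xi+\tau/2)$ is bounded below by a positive constant. Plancherel's theorem gives

$$\|b\|_{L^2(\mathbb R^d\times Q_\mu)}\le C\|M_\mu u\|_{L^2}\le CF_\mu H_\mu.\tag{12}$$

*Step 3: a weight in $t$.* We have

$$\frac{t_j-z_j}\lambda\,b=\theta(D_t/\lambda)\,\sigma\Big(\frac{t_j-z_j}{\lambda}u\Big)+i\lambda^{-2}(\partial_j\theta)(D_t/\lambda)\,\sigma(u).$$

The support of $c_1$ ensures that $[\lambda^{-1}(t_j-z_j)c_1]_\lambda\le C$. So the proof of (12) applies to both terms on the right. Iterating up to $d$ times gives

$$\big\|\langle(t-z)/\lambda\rangle^d\,b\big\|_{L^2(\mathbb R^d\times Q_\mu)}\le CF_\mu H_\mu.$$

The function $\langle(t-z)/\lambda\rangle^{-d}$ has norm $C\lambda^d$ in $L^2(\mathbb R^d\times Q_\mu)$. By Cauchy–Schwarz,

$$\|b\|_{L^1(\mathbb R^d\times Q_\mu)}\le C\lambda^dF_\mu H_\mu.$$

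Summing over $\mu$ proves (11). ∎

**Corollary 6.** *Let $g\in C_b^n(\mathbb R^{2d})$, $\lambda\ge1$ and $1\le p\le\infty$.*

*(i) If $\psi=\theta\otimes\theta_1$, with $\theta,\theta_1$ smooth and supported in $[-2,2]^d$, then*

$$\|\psi(D/\lambda)\,\sigma(g\,k_T)\|_{L^p}\le C\lambda^{d_p}\|g\|_{C_b^n}\|T\|_p.$$

*(ii) If $b\in L^p$ and $\operatorname{supp}\hat b\subset[-\lambda,\lambda]^{2d}$, then $g\,\sigma^{-1}b$ is the reduced kernel of an operator $R\in\mathfrak S_p$, and*

$$\|R\|_p\le C\lambda^{d_{p'}}\|g\|_{C_b^n}\|b\|_{L^p}.$$

*Proof.* For (i), use (3) and apply Proposition 5 with $c=\theta_1(-s/\lambda)\,g$.

For (ii), let $K_V$ be a finite sum of tensor products of Schwartz functions. Since $b=\chi_{2d}(D/2\lambda)b$, formula (5) gives

$$\langle e^{i\varphi}g\,\sigma^{-1}b,\overline{K_V}\rangle=(2\pi)^{-d}\int b\;\overline{\chi_{2d}(D/2\lambda)\,\sigma(\bar g\,k_V)}.$$

By (i), the modulus is at most $C\lambda^{d_{p'}}\|g\|_{C_b^n}\|b\|_{L^p}\|V\|_{p'}$. Taking $V$ of rank one shows that $e^{i\varphi}g\,\sigma^{-1}b$ is the kernel of a bounded operator $R$. The left side is then $\operatorname{Tr}(V^*R)$. The operators $V$ considered are trace-norm dense among finite-rank operators, so duality completes the proof. ∎

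## 4. Proof of Theorem 1

### 4.1. Approximation using only unmixed commutators

The maps $\operatorname{ad}_{\Pi_j}$ need not commute with one another. However, (8) involves only one of them at a time. Fix $j$ and consider the commuting family

$$\delta=(\delta_1,\dots,\delta_{d+1})=(\operatorname{ad}_{X_1},\dots,\operatorname{ad}_{X_d},\operatorname{ad}_{\Pi_j}).$$

Write $\mathcal N(T)=\|T\|_p+\sum_i\|\operatorname{ad}^N_{W_i}T\|_p$.

**Lemma 7.** *Let $N\ge1$ and $\mathcal N(T)<\infty$. There are operators $S_J$ and numbers $\omega_J\ge0$, for $J\ge0$, such that $\|(\omega_J)\|_{\ell^q}\le C\mathcal N(T)$ and*

$$\|T-S_J\|_p\le C2^{-JN}\omega_J,\qquad\|\delta^\gamma S_J\|_p\le C2^J\omega_J\quad(|\gamma|\le N+1).$$

*Proof.* Let $v(x)=\int_0^{x_j}A_j(x_1,\dots,u,\dots,x_d)\,du$, with $u$ in the $j$th position. This function is $C^r$ with polynomially bounded derivatives, and $\Pi_j=e^{iv}D_je^{-iv}$.

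For bounded $R$, let $K'_R$ be the kernel of $e^{-iv}Re^{iv}$. On $K'_R$, the family $\delta$ acts as $(s_1,\dots,s_d,D_{t_j})$. For $\psi\in C_c^\infty(\mathbb R^{d+1})$, define $\psi(\delta)R$ by

$$K'_{\psi(\delta)R}=\psi(s,D_{t_j})K'_R.$$

After a Fourier transform in $t_j$, all these maps are multiplication operators. So the usual rules of functional calculus hold.

The map $e^{i(\eta\cdot s+uD_{t_j})}$ on kernels is conjugation by the unitary operator $e^{i\eta\cdot X}e^{iuD_j}$. Fourier inversion therefore gives

$$\|\psi(\delta/\lambda)R\|_p\le C\|\hat\psi\|_{L^1}\|R\|_p.\tag{13}$$

If $\psi$ also vanishes near the origin, then

$$\big\|\big(\|\psi(2^{-\nu}\delta)R\|_p\big)_{\nu\ge1}\big\|_{\ell^q}\le C\|R\|_p.\tag{14}$$

Indeed, for $p=1,\infty$ we have $q=\infty$, and this is (13). For $p=q=2$ it follows from Plancherel's theorem, because $\sum_\nu|\psi(2^{-\nu}\zeta)|^2$ is bounded. Interpolation gives the other cases.

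Put $S_J=\chi_{d+1}(2^{-J}\delta)T$. Let $T_0=S_0$ and $T_\nu=S_\nu-S_{\nu-1}$ for $\nu\ge1$. By (9),

$$T_\nu=2^{-\nu N}\sum_{i=1}^{d+1}\psi_{i,N}(2^{-\nu}\delta)\,\delta_i^NT\qquad(\nu\ge1).$$

By (13) and (14), the numbers $\varepsilon_\nu=2^{\nu N}\|T_\nu\|_p$ satisfy $\|(\varepsilon_\nu)\|_{\ell^q}\le C\mathcal N(T)$.

Since $T_\nu=\chi_{d+1}(2^{-\nu-1}\delta)T_\nu$, estimate (13) also gives

$$\|\delta^\gamma T_\nu\|_p\le C2^{\nu(|\gamma|-N)}\varepsilon_\nu\qquad(|\gamma|\le N+1).\tag{15}$$

The series $\sum_\nu T_\nu$ converges in $\mathfrak S_p$ because $N\ge1$. Its sum is $T$, since $K'_{S_J}\to K'_T$ in $\mathscr S'$.

Set $\omega_J=\sum_\nu2^{-|J-\nu|}\varepsilon_\nu$. Young's inequality gives the required $\ell^q$ bound. Summing (15) over $\nu>J$ with $\gamma=0$ gives the estimate for $T-S_J$. Summing it over $\nu\le J$ gives the estimate for $\delta^\gamma S_J$. ∎

### 4.2. Proof of part (a)

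First let $N=0$. For $p=1,\infty$, Corollary 6(i) gives $\|\Delta_Ja_T\|_{L^p}\le C2^{Jd_p}\|T\|_p$, which is the assertion. For $p=2$ the assertion is Plancherel's theorem. Interpolation gives all $p$.

Now let $N\ge1$. Corollary 6(i) gives $\|\Delta_0a_T\|_{L^p}\le C\|T\|_p$.

Fix $J\ge1$ and $j\in\{1,\dots,d\}$, and put $\lambda=2^J$. Let $S=S_J$ and $\omega_J$ be given by Lemma 7 for this $j$. For $i\in\{j,d+j\}$, write $D_i$ for the $i$th component of $(D_t,D_\xi)$. Then

$$\psi_i(D/\lambda)a_T=\psi_i(D/\lambda)\,a_{T-S}+\lambda^{-N-1}\psi_{i,N+1}(D/\lambda)\,D_i^{N+1}a_S.\tag{16}$$

By (3),

$$D_j^{N+1}a_S=\sigma(E_j^{N+1}k_S),\qquad D_{d+j}^{N+1}a_S=\sigma\big((-s_j)^{N+1}k_S\big).$$

Using (8) for the first expression, we see that both are finite sums of terms $\sigma(g\,k_{\delta^\gamma S})$ with $|\gamma|\le N+1$. The coefficients $g\in C_b^n$ do not depend on $J$.

Apply Corollary 6(i) to each term in (16), and then Lemma 7:

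$$\|\psi_i(D/\lambda)a_T\|_{L^p}\le C\lambda^{d_p}\Big(\|T-S\|_p+\lambda^{-N-1}\sum_{|\gamma|\le N+1}\|\delta^\gamma S\|_p\Big)\le C\lambda^{d_p-N}\omega_J.$$

Multiply by $\lambda^{N-d_p}$, take the $\ell^q$ norm in $J$, and sum over the $2d$ values of $i$. This proves (a). ∎

### 4.3. Proof of part (b)

By (3) and (7), for $|w|\le N$ the reduced kernel of $\operatorname{ad}_w\operatorname{Op}^A(a)$ is

$$\sum_{|\beta|+|\gamma|\le|w|}g_{w\beta\gamma}\;\sigma^{-1}\big((-D_\xi)^\beta D_t^\gamma a\big).\tag{17}$$

For $p=2$ this proves (b), since $\Lambda^N_{2,2}=H^N$.

Let $p\in\{1,\infty\}$, so that $q'=1$. Apply (17) to $\Delta_Ja$. Bernstein's inequality and Corollary 6(ii), with $\lambda=2^{J+1}$, give

$$\|\operatorname{ad}_w\operatorname{Op}^A(\Delta_Ja)\|_p\le C2^{J(N+d_{p'})}\|\Delta_Ja\|_{L^p}.$$

The right side is summable in $J$. Also, $\sum_J\Delta_Ja=a$ in $L^p$, and the kernel of $\operatorname{ad}_w\operatorname{Op}^A(a)$ depends continuously, in $\mathscr S'$, on $a\in L^p$. So the operator series converges in $\mathfrak S_p$ to $\operatorname{ad}_w\operatorname{Op}^A(a)$. This proves (b) for $p=1,\infty$.

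Interpolating the linear map $a\mapsto\operatorname{ad}_w\operatorname{Op}^A(a)$ gives the remaining cases. ∎

## 5. Proof of Theorem 2

### 5.1. Two families of examples

Fix nonnegative $\rho,\kappa\in C_c^\infty(\mathbb R^d)$ with

$$\rho(0)>0,\qquad\operatorname{supp}\rho\subset\{|x|\le1\},\qquad\kappa\not\equiv0,\qquad\operatorname{supp}\kappa\subset\{|s-\tfrac32e_1|\le\tfrac14\}.$$

Let $\Omega=\{|s-\frac32e_1|\le\frac12\}$. Choose a real $\tilde\kappa\in C_c^\infty(\{\frac12<s_1<4\})$ equal to $1$ on $\Omega$. For a constant $M\ge1$, put

$$\Psi(\tau,\eta)=\chi_d(\tau/M)\,\tilde\kappa(-\eta).$$

This function has compact support away from the origin. Hence $\Psi(D/\lambda)$ is bounded on $L^p$ uniformly in $\lambda\ge1$, and

$$\Psi(D/\lambda)\Delta_J=0\quad\text{unless}\quad|J-\log_2\lambda|\le C.\tag{18}$$

**Lemma 8.** *For each $p$ there are $M\ge1$, $c_0>0$ and Hilbert–Schmidt operators $R_\lambda$, $\lambda\ge4$, with kernels supported in $\{s\in\lambda\Omega\}$, such that*

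$$\|\operatorname{ad}_wR_\lambda\|_p\le C\lambda^{|w|}\quad(|w|\le N),\qquad\|\Psi(D/\lambda)a_{R_\lambda}\|_{L^p}\ge c_0\lambda^{d_p}.$$

*Proof.* For any kernel with this support, (3) gives

$$b_\lambda:=\Psi(D/\lambda)a_{R_\lambda}=\chi_d\big(D_t/(M\lambda)\big)a_{R_\lambda}.$$

**The case $p\ge2$: a smoothed reflection.** Let $P_\lambda$ have reduced kernel $\lambda^d\rho(\lambda t)\kappa(s/\lambda)$. Then

$$a_{P_\lambda}(t,\xi)=\lambda^{2d}\rho(\lambda t)\,\hat\kappa(\lambda\xi).\tag{19}$$

By (7), the kernel of $\operatorname{ad}_wP_\lambda$ is bounded in modulus by

$$C\lambda^{d+|w|}\,1_{\{|x+y|\le2/\lambda,\ |x-y|\le2\lambda\}}.$$

Schur's test bounds the operator norm by $C\lambda^{|w|}$. The Hilbert–Schmidt norm is at most $C\lambda^{|w|+d}$. Consequently,

$$\|\operatorname{ad}_wP_\lambda\|_p\le C\lambda^{|w|+2d/p}.$$

Take $R_\lambda=\lambda^{-2d/p}P_\lambda$ and $M=1$. Since $\hat\rho(0)>0$, the function $\chi_d(D)\rho$ is nonzero. Scaling in (19) gives $\|b_\lambda\|_{L^p}=c_0\lambda^{2d-4d/p}=c_0\lambda^{d_p}$.

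**The case $p<2$: a rank-one operator.** Let $R_\lambda$ have kernel $f(x)h(y)$, where

$$f(x)=\lambda^{d/2}\rho(\lambda x),\qquad h(y)=\lambda^{-d/2}\kappa(-y/\lambda).$$

The support condition holds because $\lambda^{-2}\le1/4$.

Both functions are supported in $\{|x|\le2\lambda\}$, where $x$, $A$ and the derivatives of $A$ up to order $r$ are $O(\lambda)$. Also, $\|\partial^\gamma f\|_{L^2}+\|\partial^\gamma h\|_{L^2}\le C\lambda^{|\gamma|}$. So a product of $m\le N+1$ operators $W_i$, applied to $f$ or $h$, has $L^2$ norm $O(\lambda^m)$. Expanding the commutators into rank-one operators gives

$$\|\operatorname{ad}_wR_\lambda\|_1\le C\lambda^{|w|}\qquad(|w|\le N+1).$$

This implies the required upper bound in $\mathfrak S_p$.

Write $a=a_{R_\lambda}$. Its $L^2$ norm is a positive constant independent of $\lambda$, and

$$|a(t,\xi)|\le\|\kappa\|_{L^\infty}\int\rho(\lambda(t+s/2))\,ds\le C\lambda^{-d}.$$

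By (3), (6) and the bound on first commutators, $\|\nabla_ta\|_{L^2}\le C\lambda$. Hence $\|a-b_\lambda\|_{L^2}\le C/M$.

Fix $M$ so large that $\|b_\lambda\|_{L^2}\ge\frac12\|a\|_{L^2}$. We also have $\|b_\lambda\|_{L^\infty}\le C\lambda^{-d}$. The inequality

$$\|b_\lambda\|_{L^2}^2\le\|b_\lambda\|_{L^p}^p\,\|b_\lambda\|_{L^\infty}^{2-p}$$

now gives $\|b_\lambda\|_{L^p}\ge c_0\lambda^{d(2/p-1)}$. ∎

### 5.2. Proof of part (a)

The symbol map and the commutator maps are continuous from $\mathfrak S_p$ to $\mathscr S'$. In particular, $\mathcal W^N_p$ is a Banach space.

Suppose every $T\in\mathcal W_p^N$ has $a_T\in\Lambda^\alpha_{p,\infty}$. By the closed graph theorem, the map $T\mapsto a_T$ is bounded between these spaces. Then (18) and Lemma 8 give

$$c_0\lambda^{d_p}\le C\lambda^{-\alpha}\|a_{R_\lambda}\|_{\Lambda^\alpha_{p,\infty}}\le C\lambda^{N-\alpha}.$$

Letting $\lambda\to\infty$ shows that $\alpha\le N-d_p$. ∎

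### 5.3. Proof of part (b)

Take $R_\lambda$ and $b_\lambda$ from Lemma 8 for the exponent $p'$. Choose $u\in\mathscr S$ with

$$\|u\|_{L^p}\le1,\qquad\Big|\int\bar u\,b_\lambda\Big|\ge\tfrac12c_0\lambda^{d_{p'}}.$$

Put $a=\Psi(D/\lambda)u\in\mathscr S$. By (18), $\|a\|_{\Lambda^\alpha_{p,1}}\le C\lambda^\alpha$.

Choose $\phi\in C_c^\infty(\mathbb R)$ with $\phi(\zeta)=\zeta^{-N}$ on $[1,2]$. Let $V_\lambda$ have kernel $\lambda^{-N}\phi(s_1/\lambda)K_{R_\lambda}$, so that $K_{R_\lambda}=s_1^NK_{V_\lambda}$. Averaging conjugations by $e^{i\eta X_1}$, as in (13), gives $\|V_\lambda\|_{p'}\le C\lambda^{-N}$.

Since $\Psi$ is real, Plancherel's theorem gives

$$\int\bar u\,b_\lambda=\int\bar a\,a_{R_\lambda}=(2\pi)^d\operatorname{Tr}\Big(\big(\operatorname{ad}_{X_1}^N\operatorname{Op}^A(a)\big)^*V_\lambda\Big).$$

The assumed estimate and Hölder's inequality imply $\lambda^{d_{p'}}\le C\lambda^{\alpha-N}$. Thus $\alpha\ge N+d_{p'}$. ∎

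### 5.4. Proof of parts (c) and (d)

Let $p\ge2$ and $\lambda_\nu=4^\nu$ for $\nu\ge1$. For $\varepsilon\in\ell^p$, put

$$T=\sum_{\nu\ge1}\varepsilon_\nu\lambda_\nu^{-N}R_{\lambda_\nu}.$$

On the support of the kernel of $R_{\lambda_\nu}$, both $x_1$ and $-y_1$ lie in $(\lambda_\nu/2,\lambda_\nu)$. The same holds for its commutators. These intervals are disjoint. So for each $w$, the operators $\operatorname{ad}_wR_{\lambda_\nu}$ have mutually orthogonal ranges, and so do their adjoints.

It follows that, for $|w|\le N$, the series $\sum_\nu\varepsilon_\nu\lambda_\nu^{-N}\operatorname{ad}_wR_{\lambda_\nu}$ converges strongly, with bounded partial sums, to an operator of $\mathfrak S_p$ norm at most $C\|\varepsilon\|_{\ell^p}$. Such convergence implies convergence of traces against trace-class operators, and hence weak convergence of the kernels in $\mathscr S_n'$. Commutators and symbols can therefore be computed term by term. In particular, $T\in\mathcal W_p^N$.

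For (c), the support of $\tilde\kappa$ ensures that

$$\Psi(D/\lambda_\nu)a_T=\varepsilon_\nu\lambda_\nu^{-N}b_{\lambda_\nu}.$$

Lemma 8 and (18) give

$$|\varepsilon_\nu|\le C\sum_{|J-2\nu|\le C}2^{J(N-d_p)}\|\Delta_Ja_T\|_{L^p}.$$

Choosing $\varepsilon\in\ell^p\setminus\ell^{q_1}$ proves (c).

For (d), take $p=\infty$, $N=2d+m$ and $\varepsilon_\nu=1$. Let $\kappa_m(s)=s_1^m\kappa(s)\ge0$. By (19),

$$(-D_{\xi_1})^ma_T=\sum_{\nu\ge1}\rho(\lambda_\nu t)\,\widehat{\kappa_m}(\lambda_\nu\xi)\qquad\text{in }\mathscr S'.$$

Let $\Gamma_h(t)=(2\pi h^2)^{-d/2}e^{-|t|^2/(2h^2)}$ for $h>0$. Pair this series with $\Gamma_h(t)\Gamma_h(\xi)$, which has $L^1$ norm one. The $\nu$th term gives

$$\Big(\int\rho(\lambda_\nu t)\Gamma_h(t)\,dt\Big)\Big(\int\kappa_m(s)\,e^{-h^2\lambda_\nu^2|s|^2/2}\,ds\Big).$$

This is nonnegative and tends to $\rho(0)\int\kappa_m>0$ as $h\to0$. By Fatou's lemma, the sum over $\nu$ tends to infinity. Hence $\partial_{\xi_1}^ma_T\notin L^\infty$. ∎

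## 6. What is not claimed to be optimal

The second Besov index is proved optimal only in Theorem 1(a) for $p\ge2$. This includes the Beals criterion itself, which is the case $p=\infty$.

I also do not claim that $N+d+2$ is the minimal regularity of the field. However, the number of bounded derivatives of $B$ must grow with the desired regularity of the symbol. To see this, let $B=\beta'(x_1)\,dx_1\wedge dx_2$, where $\beta$ is real and smooth with polynomially bounded derivatives. A change of gauge preserves symbols and commutator norms, so we may use $A=\beta(x_1)\,dx_2$.

The translation $Tf(x)=f(x+e_2)$ commutes with every $\Pi_j$ and satisfies $[X_j,T]=-\delta_{j2}T$. Thus all its commutators are bounded. Its symbol is

$$a_T(t,\xi)=e^{i(\xi_2+\beta(t_1))}.$$

For $m\ge1$, this belongs to $C_b^m$ exactly when $B\in C_b^{m-1}$. So boundedness of the field cannot be dropped, and the regularity of $B$ assumed in Corollary 3 is optimal up to an additive constant depending only on $d$.

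## References

* [AP] H. Abels, C. Pfeuffer, *Characterization of non-smooth pseudodifferential operators*, J. Fourier Anal. Appl. 24 (2018).
* [Be] R. Beals, *Characterization of pseudodifferential operators and applications*, Duke Math. J. 44 (1977).
* [BL] J. Bergh, J. Löfström, *Interpolation Spaces*, Springer, 1976.
* [Bo] A. Boulkhemair, *$L^2$ estimates for Weyl quantization*, J. Funct. Anal. 165 (1999).
* [CHP1] H. D. Cornean, B. Helffer, R. Purice, *A Beals criterion for magnetic pseudo-differential operators proved with magnetic Gabor frames*, Comm. Partial Differential Equations 43 (2018).
* [CHP2] H. D. Cornean, B. Helffer, R. Purice, *Matrix representation of magnetic pseudo-differential operators via tight Gabor frames*, J. Fourier Anal. Appl. 30 (2024).
* [DLS] G. De Nittis, M. Lein, M. Seri, *A magnetic pseudodifferential calculus for operator-valued and equivariant operator-valued symbols*, arXiv preprint (2022).
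* [FL] R. Fulsche, L. van Luijk, *Heisenberg-smooth operators from the phase-space perspective*, Math. Nachr. (2025).
* [IMP1] V. Iftimie, M. Măntoiu, R. Purice, *Magnetic pseudodifferential operators*, Publ. RIMS 43 (2007).
* [IMP2] V. Iftimie, M. Măntoiu, R. Purice, *Commutator criteria for magnetic pseudodifferential operators*, Comm. Partial Differential Equations 35 (2010).
* [Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
* [To] J. Toft, *Continuity properties in non-commutative convolution algebras, with applications in pseudo-differential calculus*, Bull. Sci. Math. 126 (2002).
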